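\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A nearly quadratic fewnomial bound from Wronskians and upper envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ and $g$ be real bivariate polynomials of degree at most $D$, with $t$ terms and three terms respectively. We prove that the system $f=g=0$ has $O(t^2\log^{11}D)$ isolated positive solutions, whatever its coefficients. The previous bounds are cubic in $t$, although they do not depend on $D$. Up to the logarithmic factor, the new bound matches the best known bound for the multiplicity of a single solution. The proof eliminates terms by Wronskians, in an order which varies along the real line and is read off from upper envelopes of random samples of the terms.
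\end{abstract}

\section{Introduction}

Descartes' rule bounds the number of positive roots of a polynomial by its number of terms. Khovanskii~\cite{Kh91} proved a bound of the same kind for systems of equations, but the true order of growth is unknown even for systems
\begin{equation}\label{eq:sys}
f(u,v)=g(u,v)=0
\end{equation}
in which $f$ has $t$ terms and $g$ is a trinomial. Write $\cS_+(3,t)$ for the largest number of isolated positive solutions of~\eqref{eq:sys}, and $\cS_+(3,t;D)$ for the same maximum when $f$ and $g$ have degree at most $D$. Parametrizing the curve $g=0$ turns these solutions into the roots in $]0,1[$ of a function
\begin{equation}\label{eq:F}
F(x)=\sum_{j=1}^t c_j\,x^{k_j}(1-x)^{l_j}.
\end{equation}

Li, Rojas and Wang~\cite{LRW03} deduced an exponential bound from Rolle's theorem. Koiran, Portier and Tavenas~\cite{KPT15} obtained a cubic one by using Wronskians. Their estimate was sharpened by M\"uller and Regensburger~\cite{MR23}, and then by El-Hilany and Tavenas~\cite{ET24}; see Table~\ref{tab}. The three cubic bounds have a common source, which goes back to Voorhoeve and van der Poorten~\cite{VP75}. The terms of $F$ are eliminated one at a time, and the $j$-th step costs the roots of a polynomial of degree $\binom j2$.

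Two results suggest that this is wasteful. If $g=0$ is a line, Avenda\~no~\cite{Av09} proved a bound which is linear in $t$. For an arbitrary trinomial, Mousseau~\cite{Mo26} showed that an isolated solution with non-zero coordinates has multiplicity at most $(t-1)(t+2)/2$. We show that the number of positive solutions is also at most quadratic, up to a power of $\log D$.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that $\cS_+(3,t;D)\le C\,t^2(\log D)^{11}$ for all $t\geq1$ and $D\ge2$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
\cite{LRW03} & \cite{KPT15} & \cite{MR23} & \cite{ET24} & Theorem~\ref{th:main}\\ \hline
\rule{0pt}{14pt}$2^t-2$ & $\frac23t^3+5t$ & $\frac13t^3-t^2+\frac83t-2$ & $\frac13t^3-\frac32t^2+\frac{25}6t-3$ & $Ct^2(\log D)^{11}$
\end{tabular}
\caption{Upper bounds on the number of positive solutions of~\eqref{eq:sys}.}\label{tab}
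\end{table}

Thus the exponent of $t$ drops from $3$ to $2+o(1)$ whenever $\log D=t^{o(1)}$, in particular when the degree is polynomial or quasi-polynomial in $t$. The bound stays below the cubic ones as long as $\log D=o(t^{1/11})$. No genericity is assumed, and the coefficients are arbitrary real numbers. On the other hand, the theorem gives no new bound on $\cS_+(3,t)$ itself. One would like to have $\cS_+(3,t)=O(t^2)$, and we have not been able to remove the dependence on $D$.

Theorem~\ref{th:main} is derived in~\S\ref{sec:reduction} from the following univariate statement.

\begin{theorem}\label{th:uni}
Let $F\not\equiv0$ be as in~\eqref{eq:F}, with $c_j\in\R$ and $k_j,l_j\in\frac1q\Z$ for a positive integer $q$. Let $H\geq2$ be an upper bound for $t$, $q$ and all $|k_j|,|l_j|$. Then $F$ has at most $C\,t^2(\log H)^{11}$ roots in $]0,1[$, counted with multiplicities, where $C$ is an absolute constant.
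\end{theorem}

Its proof occupies~\S\ref{sec:tools} and~\S\ref{sec:proof}. We construct a sequence of finer and finer partitions into cells. Each cell carries a set of terms whose elimination leaves a function of controlled growth. These sets shrink as the partitions are refined, so that the function is a polynomial of degree at most $\binom t2$ at the first level and is $F$ at the last one. The main point (Proposition~\ref{prp:step}) is that the total number of zeros \emph{close to the real line} increases by only $t^2(\log H)^{O(1)}$ from one level to the next. The neighborhoods of $0$ and $1$ are treated separately.

Several ingredients are classical. The shape of the Wronskians is taken from~\cite{KPT15,MR23,ET24}. Bounding a sum from below through its Wronskian is Cartan's idea~\cite{Ca33}, and counting zeros from growth estimates is standard for exponential sums~\cite{Ti71}. The partitions are modeled on the shallow cuttings of Matou\v sek~\cite{Ma92}, and are obtained by the sampling method of Clarkson and Shor~\cite{CS89}.

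\section{Proof of Theorem~\ref{th:main}}\label{sec:reduction}

We recall the reduction of~\cite{LRW03}, keeping track of the size of the exponents. If the exponent vectors of $g$ are collinear, the positive zero set of $g$ consists of at most two level sets of a monomial. On each of them $f$ has at most $t-1$ isolated zeros, by Descartes' rule.

Suppose that they are not collinear and that $g$ has a positive zero. After dividing $g$ by one of its terms, we may write $g=1-x-y$, where $x$ and $y$ are Laurent monomials in $(u,v)$ with positive coefficients. Their exponent matrix has integer entries of absolute value at most $D$. Let $q$ be the absolute value of its determinant, so that $1\le q\le2D^2$. The map $(u,v)\mapsto(x,y)$ is a diffeomorphism of the positive quadrant. By Cramer's rule, each term of $f$ becomes $c_jx^{k_j}y^{l_j}$ with $k_j,l_j\in\frac1q\Z$ and $|k_j|,|l_j|\le2D^2$. The positive solutions of~\eqref{eq:sys} therefore correspond to the roots of~\eqref{eq:F} in $]0,1[$. If $F\equiv0$, none of them is isolated. Otherwise, since $t\le(D+1)^2$, Theorem~\ref{th:uni} applies with $H=4D^2$. \qed

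\section{Wronskians and upper envelopes}\label{sec:tools}

Fix $F$ as in Theorem~\ref{th:uni}, and put $f_j=x^{k_j}(1-x)^{l_j}$. We may assume that the $f_j$ are linearly independent, that no $c_j$ is zero, and that $H$ exceeds a large absolute constant. Set
\[
L=\log H,\qquad K=t^2L,\qquad \eps=H^{-5},\qquad [t]=\{1,\dots,t\}.
\]
The letter $C$ denotes an absolute constant which may change from one occurrence to the next. Zeros are counted with multiplicities, and $\Delta(p,\rho)$ is the closed disc with center $p$ and radius $\rho$.

We substitute $x=e^z/(1+e^z)$. This function maps $\R$ onto $]0,1[$ and is injective on the strip $|\im z|<\pi$. From now on, primes and Wronskians $W(\cdots)$ refer to the variable $z$. Write $c_jf_j=\pm e^{\phi_j}$, where
\[
\phi_j=\log|c_j|+k_j\log x+l_j\log(1-x).
\]
On the rectangle $G=\{|\re z|\le3L,\ |\im z|\le1\}$ we have $|x|\le1$, $|1-x|\le 1$, $|x'|\ge H^{-4}$ and $|\phi_j'|\le2H$. For $i\ne j$, the function $\psi=\phi_i-\phi_j$ satisfies
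\begin{equation}\label{eq:psi}
\psi'=\frac{k-le^z}{1+e^z},\qquad (k,l)=(k_i-k_j,\,l_i-l_j)\ne(0,0).
\end{equation}
So $\psi$ has at most one real critical point, at which $\psi'$ changes sign, and at most two real zeros.

We shall use Jensen's inequality in the following standard form.

\begin{lemma}\label{lem:jensen}
Let $h$ be holomorphic on $\Delta(p,10\rho)$. Suppose that $|h|\le e^B$ on this disc, and that $|h(z_0)|\ge e^{-B}$ for some $z_0\in\Delta(p,\rho)$. Then $h$ has at most $CB$ zeros $\zeta$ in $\Delta(p,5\rho)$, and
\[
\log|h(z)|=\sum_\zeta\log\frac{|z-\zeta|}{\rho}+v(z),
\]
where $v$ is harmonic and $|v|\le CB$ on $\Delta(p,4\rho)$.
\end{lemma}

\begin{proof}
Subtract from $B-\log|h|$ the Green functions of $\Delta(p,10\rho)$ with poles at these zeros. The result is non-negative by the minimum principle, and it is harmonic inside $\Delta(p,5\rho)$. Each of the Green functions is at least $1/C$ at $z_0$, which bounds their number. Harnack's inequality bounds the remainder on $\Delta(p,4\rho)$. Finally, each Green function differs from $-\log(|z-\zeta|/\rho)$ by a harmonic function bounded by $C$.
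\end{proof}

\subsection{Eliminating terms}

For $I\subset[t]$, let $f_I$ be the family $(f_j)_{j\in I}$. We abbreviate $I\cup\{j\}$ and $I\setminus\{j\}$ to $I+j$ and $I-j$.

\begin{lemma}\label{lem:w}
Let $|I|=n$. Then $W(f_I)=w_I\prod_{j\in I}f_j$, where $w_I$ is a non-zero polynomial in $x$ of degree at most $\binom n2$. Its coefficients lie in $q^{-\binom n2}\Z$, and the sum of their absolute values is at most $H^{Cn^2}$. If $z\in G$ is at distance at least $\delta\in\,]0,1]$ from the zeros of $w_I$ in the $z$-plane, then at this point
\[
(\delta H^{-C})^{n^2}\le|w_I|\le H^{Cn^2}\qquad\text{and}\qquad|w_I'/w_I|\le4n^2/\delta .
\]
\end{lemma}

\begin{proof}
We have $f_j^{(i)}=p_{j,i}f_j$, where $p_{j,0}=1$ and
\[
p_{j,i+1}=x(1-x)\,\frac{dp_{j,i}}{dx}+\bigl(k_j(1-x)-l_jx\bigr)p_{j,i}.
\]
For $i<t$, the polynomial $p_{j,i}$ thus has degree at most $i$, and coefficients in $q^{-i}\Z$ whose absolute values sum to at most $(5H)^i$. The first claims follow by expanding $w_I=\det(p_{j,i})$, which is non-zero by linear independence. By Koebe's quarter theorem, every root of $w_I$ is at distance at least $\delta|x'(z)|/4$ from $x(z)$. Factoring $w_I$ gives the remaining estimates.
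\end{proof}

The result of eliminating the terms indexed by $I$ is
\begin{equation}\label{eq:R}
R_I:=\frac{W(f_I,F)}{\prod_{j\in I}f_j}=\sum_{j\notin I}\pm\,w_{I+j}\,e^{\phi_j}.
\end{equation}
In particular $R_\emptyset=F$; we set $w_\emptyset=1$. Jacobi's identity $W\bigl(W(f_I,f_j),W(f_I,F)\bigr)=W(f_I)W(f_I,f_j,F)$ reads
\begin{equation}\label{eq:jacobi}
\Bigl(\frac{R_I}{w_{I+j}f_j}\Bigr)'=\pm\frac{w_I\,R_{I+j}}{w_{I+j}^2\,f_j}\qquad(j\notin I).
\end{equation}
We also have
\begin{equation}\label{eq:cramer}
w_Q\,R_P=\sum_{j\in Q\setminus P}\pm\,w_{P+j}\,R_{Q-j}\qquad(P\subsetneq Q).
\end{equation}
Indeed, by Cramer's rule the column $(F^{(i)})_{i<|Q|}$ is the linear combination of the columns $(f_j^{(i)})_{i<|Q|}$, $j\in Q$, with coefficients $\pm R_{Q-j}/(w_Qf_j)$. Substituting this into $W(f_P,F)$ gives~\eqref{eq:cramer}.

\begin{lemma}\label{lem:lower}
Suppose that $\Delta(z,2\eps)\subset G$.
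\begin{enumerate}
\item[(a)] If $P\subset Q$, then $|R_Q(z)|\le H^{C|Q|^2}\max_{\Delta(z,\eps)}|R_P|$.
\item[(b)] If $a\notin P$, then $\max_{\Delta(z,2\eps)}|R_P\,e^{-\phi_a}|\ge e^{-CK}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go from $P$ to $Q$ by adding one index at a time. The polynomials $w_I$ met on the way have at most $t^3$ roots in total. Hence $\Delta(z,\eps)$ contains an annulus centered at $z$ whose width, and whose distance to the zeros of these $w_I$, are at least $H^{-C}$. Put $y_I=R_I/w_I$. By~\eqref{eq:jacobi},
\[
\pm y_{I+j}=y_I'-\Bigl(\phi_j'+\frac{w_{I+j}'}{w_{I+j}}-\frac{w_I'}{w_I}\Bigr)y_I ,
\]
and the bracket has modulus at most $H^C$ on the annulus. Apply Cauchy's estimate at each step, on shrinking annuli. On the middle circle, $|y_Q|$ is then at most $H^{C|Q|}$ times the maximum of $|y_P|$ on the annulus. Lemma~\ref{lem:w} and the maximum principle for $R_Q$ give the claim.

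(b) Choose a point of $\Delta(z,\eps)$ at distance at least $H^{-C}$ from the zeros of $w_{[t]}$. Apply (a) at that point with $Q=[t]-a$, for which $R_Q=\pm w_{[t]}e^{\phi_a}$, and use Lemma~\ref{lem:w}.
\end{proof}

\subsection{Nested partitions}

Put $r=16L^2$ and $n_\ell=t/r^\ell$. Let $m$ be the least integer with $n_m<1$; then $1\le m\le L$.

\begin{lemma}\label{lem:cells}
There are partitions $\cP_0,\dots,\cP_m$ of $[-2L-1,2L+1]$ into intervals, called \emph{cells}, each partition refining the preceding one, and for each $\ell$ and $J\in\cP_\ell$ a set $Q_J\subset[t]$ and an index $a_J\notin Q_J$, with the following properties.
\begin{enumerate}
\item[(i)] $\cP_0$ has a single cell $J$, with $a_J=1$ and $Q_J=[t]-1$.
\item[(ii)] $|\cP_\ell|\le CL^3r^{\ell+1}$, and $|Q_J|\le n_\ell$ for all $J\in\cP_\ell$.
\item[(iii)] If $J'\in\cP_\ell$ is contained in $J\in\cP_{\ell-1}$, then $Q_{J'}\subset Q_J$. Moreover, for $j\in Q_J\setminus Q_{J'}$ and for $j=a_J$, the function $\phi_j-\phi_{a_{J'}}$ is non-positive and monotone on $J'$.
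\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_t$ be independent and uniform in $[0,1]$. Define nested sets by $\Sigma_0=\{1\}$ and $\Sigma_\ell=\{1\}\cup\{j:U_j\le8L^2/n_\ell\}$ for $1\le\ell\le m$. The expectation of $|\Sigma_\ell|$ is at most $9L^2r^\ell$. So with probability at least $1/2$,
\begin{equation}\label{eq:sample}
\sum_{\ell=1}^m|\Sigma_\ell|\,r^{-\ell}\le18L^3 .
\end{equation}
Consider the pairs $(b,X)$, where $b\in[t]$ and $X$ is an interval whose endpoints are taken among $\pm(2L+1)$ and the real zeros of the functions $\phi_i-\phi_j$, $i\neq j$. There are at most $H^6$ such pairs. Say that $j$ \emph{conflicts} with $(b,X)$ if $\phi_j>\phi_b$ somewhere on $X$. If more than $n_\ell/L$ indices conflict with a given pair, the probability that $\Sigma_\ell$ contains none of them is at most $e^{-8L}=H^{-8}$. We may therefore fix the $\Sigma_\ell$ so that~\eqref{eq:sample} holds and this event occurs for no pair and no $\ell\geq1$.

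Two of the functions $\phi_j$ agree at no more than two real points. By the bound for Davenport--Schinzel sequences of order two~\cite{DS65}, the upper envelope $\max_{j\in\Sigma_\ell}\phi_j$ has fewer than $2|\Sigma_\ell|$ pieces. If it equals $\phi_b$ on the piece $X$, then no element of $\Sigma_\ell$ conflicts with $(b,X)$. Hence at most $n_\ell/L$ indices do.

We construct $\cP_\ell$ by induction, in such a way that $a_J\in\Sigma_\ell$ for $J\in\cP_\ell$. First cut the cells of $\cP_{\ell-1}$ at the breakpoints of the envelope of $\Sigma_\ell$. Take one of the resulting intervals, contained in $J\in\cP_{\ell-1}$, and let $\phi_b$ be the envelope on it. Since $a_J\in\Sigma_\ell$, we have $\phi_{a_J}\le\phi_b$ there. If $a_J\neq b$, cut the interval at the critical point of $\phi_{a_J}-\phi_b$, if it contains one. Next, list in increasing order, with repetitions, the critical points in the interval of the functions $\phi_j-\phi_b$ with $j\in Q_J-b$. Cut at every $(\lfloor\nu\rfloor+1)$-th of them, where $\nu=(1-1/L)n_\ell$. This divides the interval into at most $n_{\ell-1}/\nu+2\le r(1+3/L)$ cells.

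For each such cell $J'$ put $a_{J'}=b$. Let $Q_{J'}$ consist of those $j\in Q_J-b$ for which $\phi_j-\phi_b$ is positive somewhere on $J'$ or has a critical point in the interior of $J'$. Then (iii) holds, and $|Q_{J'}|\le n_\ell/L+\nu=n_\ell$. Finally,
\[
|\cP_\ell|\le r(1+3/L)\bigl(|\cP_{\ell-1}|+2|\Sigma_\ell|\bigr).
\]
Together with~\eqref{eq:sample} and $m\le L$, this gives (ii).
\end{proof}

Let $\delta_0>0$ be a small absolute constant. For a cell $J$, let $J^+$ be its closed $H^{-2}$-neighborhood in $\R$, and put
\[
h_J=R_{Q_J}\,e^{-\phi_{a_J}},\qquad
\rho_J(\xi)=\max\bigl\{H^{-2},\ \delta_0\min\{1,\operatorname{dist}(\xi,\R\setminus J)\}\bigr\}.
\]
The function $h_J$ is real on $\R$. The function $\rho_J$ is $\delta_0$-Lipschitz, and $\rho_{J'}\le\rho_J$ if $J'\subset J$.

\begin{lemma}\label{lem:growth}
Let $J\in\cP_\ell$, $p\in J^+$ and $\rho=\rho_J(p)$.
\begin{enumerate}
\item[(a)] If $\psi=\phi_i-\phi_j$ is non-positive and monotone on $J$, then $\re\psi\le1$ on $\Delta(p,10\rho)$. If in addition $i\ne j$ and $\rho>H^{-2}$, then $\psi'\neq0$ and $|\psi''/\psi'|\le1/(100\rho)$ on this disc.
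\item[(b)] For an absolute constant $C_1$, we have $|h_J|\le e^{C_1K}$ on $\Delta(p,10\rho)$, and $\max_{\Delta(z,2\eps)}|h_J|\ge e^{-C_1K}$ for every $z$ in this disc.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\rho=H^{-2}$, the claim follows from $|\psi'|\le4H$, and if $i=j$ it is trivial. In the remaining case $\rho\le\delta_0$, and $\psi$ has no real critical point at distance less than $\rho/\delta_0$ from $p$. By~\eqref{eq:psi}, on $G$ we have $|\psi''/\psi'|\le2$ if $kl\le0$, and $|\psi''/\psi'|\le C(1+1/|z-z_0|)$ if $kl>0$, where $z_0=\log(k/l)$ is the critical point. For $\delta_0$ small, this gives $|\psi''/\psi'|\le1/(100\rho)$ on $\Delta(p,20\rho)$. Hence $|\psi'/\psi'(p)-1|\le1/3$ there. As $\psi(p\pm20\rho)\le0$, we get $\psi(p)\le-\frac{40}3\rho|\psi'(p)|$, and then $\re\psi\le0$ on $\Delta(p,10\rho)$.

(b) By (a), Lemma~\ref{lem:cells}(iii) and induction on $\ell$, every $j\notin Q_J$ satisfies $\re(\phi_j-\phi_{a_J})\le\ell$ on $\Delta(p,10\rho)$. The upper bound now follows from~\eqref{eq:R} and Lemma~\ref{lem:w}. The lower bound is Lemma~\ref{lem:lower}(b).
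\end{proof}

\section{Proof of Theorem~\ref{th:uni}}\label{sec:proof}

We count separately the real zeros of $F$ with $|z|\ge2L$ and those with $|z|\le2L$.

\subsection{The two ends}

\begin{proposition}\label{prp:ends}
The function $F$ has at most $Ct^2L^4$ real zeros with $|z|\ge2L$.
\end{proposition}

\begin{proof}
By the symmetry $x\leftrightarrow1-x$, it suffices to treat $z\le-2L$. By Lemma~\ref{lem:w}, the non-zero roots $x$ of all the $w_I$ have modulus at least $e^{-CK}$. So no $w_I$ vanishes for real $z<-CK$. On that half-line, \eqref{eq:jacobi} and Rolle's theorem show that $F$ has fewer than $t$ zeros.

For the rest of this proof, put $s=4Hx/(1-x)$ and translate $z$ so that $s=e^z$. The zeros which remain to be counted lie in $X=[-CK,-10]$.

\emph{Step 1: a change of basis.} The series $\tilde f_j=(4H)^{k_j}f_j=s^{k_j}(1+s/4H)^{-k_j-l_j}$ span a real vector space. Give it the inner product for which the powers of $s$ are orthonormal. The second factor of $\tilde f_j$ has modulus at most $e$ for $|s|\le1$, so $\|\tilde f_j\|\le e$. The space is an orthogonal sum indexed by the classes of the $k_j$ modulo $\Z$. In each summand, choose a basis with distinct orders at $s=0$ and orthonormalize it, starting from the highest order. We obtain an orthonormal basis
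\[
g_j=s^{e_j}G_j(s),\qquad |G_j(0)|=e^{-d_j},\qquad d_j\ge0,
\]
where the $e_j\in\frac1q\Z$ are distinct and the $G_j$ are power series. By the Cauchy--Schwarz inequality, $|G_j|\le2$ for $|s|\le1/2$.

By Hadamard's inequality, $W(\tilde f_1,\dots,\tilde f_t)$ is $W(g_1,\dots,g_t)$ multiplied by a constant of modulus at most $e^t$. Let $\gamma x^\nu$ be the lowest term of $w_{[t]}$. The lowest terms of the two Wronskians are
\[
\gamma\,(4H)^{-\nu}s^{\nu+\sum k_j}\qquad\text{and}\qquad s^{\sum e_j}\prod_jG_j(0)\prod_{i<j}(e_j-e_i).
\]
Comparing exponents and using $e_j\ge-H$ gives $|e_j|\le3H^2$. Comparing coefficients and using $|\gamma|\ge q^{-t^2}$ then gives $\sum_jd_j\le CK$.

Write $F=\sum b_jg_j$, and discard the indices with $b_j=0$. For real $\xi$, put $\lambda_j(\xi)=\log|b_j|+e_j\xi$ and $M(\xi)=\max_j\lambda_j(\xi)$. For a set $S$ of indices, put
\[
F_S=\sum_{j\in S}b_jg_j,\qquad \mu(S)=C_2L\sum_{j\in S}(tL+d_j),
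\]
where $C_2\geq1$ is a large absolute constant. Thus $\mu$ is additive, and its total mass is at most $Ct^2L^2$.

\emph{Step 2: a lower bound.} We claim that
\begin{equation}\label{eq:FS}
\max_{\Delta(\xi,2\eps)}|F_S|\ge e^{\lambda_a(\xi)-\mu(S)}\qquad(a\in S,\ \xi\in X).
\end{equation}
By Cauchy's estimates, $|s^{-e_j}g_j^{(i)}|\le H^{C|S|}$ for $i<|S|$ and $|s|\le1/6$. Hence $W(g_S)=\omega(s)\prod_{j\in S}s^{e_j}$, where $\omega$ is holomorphic and $|\omega|\le H^{C|S|^2}$ for $|s|\le1/6$. Moreover $|\omega(0)|\ge e^{-\beta}$, where $\beta=|S|^2L+\sum_{j\in S}d_j$. By Lemma~\ref{lem:jensen}, for $|s|\le1/15$ we have
\[
\log|\omega(s)|\ge-C\beta+\sum_\zeta\log|1-s/\zeta|,
\]
with at most $C\beta\le H^C$ terms in the sum. Choose $z_0\in[\xi-\eps,\xi]$ at distance at least $H^{-C}$ from all the numbers $\log|\zeta|$. Then $|\omega(e^{z_0})|\ge e^{-CL\beta}$. Expanding $b_aW(g_S)=\pm W(g_{S-a},F_S)$ gives
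\[
e^{\lambda_a(z_0)}|\omega(e^{z_0})|\le H^{C|S|^2}\max_{i<|S|}|F_S^{(i)}(z_0)|,
\]
and~\eqref{eq:FS} follows from Cauchy's estimates on $\Delta(z_0,\eps)$.

\emph{Step 3: zeros near a point.} For $\xi\in X$, let $S(\xi,B)=\{j:\lambda_j(\xi)\ge M(\xi)-B\}$. Let $B=B(\xi)$ be the least power of two with $B\ge2\mu(S(\xi,B))$. Then $B\geq2L^2$, and minimality gives
\begin{equation}\label{eq:B}
B\le4\mu(S(\xi,B)).
\end{equation}
On $\Delta(\xi,2\eps)$, the terms outside $S(\xi,B)$ contribute at most $4te^{M(\xi)-B}$ to $|F|$. With~\eqref{eq:FS}, this shows that
\[
\max_{\Delta(\xi,2\eps)}|F|\ge e^{M(\xi)}\bigl(e^{-B/2}-4te^{-B}\bigr)\ge e^{M(\xi)-B}.
\]
Let $\rho=\rho(\xi)$ be the largest element of $2^{\Z}$ such that
\[
\rho\le|\xi|/2\qquad\text{and}\qquad M(\xi+\rho)+M(\xi-\rho)-2M(\xi)\le B.
\]
Since $|e_j|\le3H^2$, we have $\rho\ge H^{-3}$. Let $\lambda$ be the affine function which agrees with the convex function $M$ at $\xi\pm\rho$. Then $|Fe^{-\lambda}|\le2t$ on $\Delta(\xi,\rho)$, while $|Fe^{-\lambda}|\ge e^{-2B}$ somewhere in $\Delta(\xi,2\eps)$. By Lemma~\ref{lem:jensen}, $F$ has at most $CB$ zeros in $\Delta(\xi,\rho/2)$.

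\emph{Step 4: summation.} The pair $(B(\xi),\rho(\xi))$ takes at most $CL^2$ values on $X$. Fix one value $(B,\rho)$. Among the zeros of $F$ in $X$ with this value, choose a maximal set $\Xi$ with mutual distances greater than $\rho/2$.

We claim that each index $j$ belongs to $S(\xi,B)$ for at most $C$ points $\xi\in\Xi$. These points lie in the interval on which the non-negative convex function $M-\lambda_j$ is at most $B$. If that interval contains $[\xi-4\rho,\xi+4\rho]$, then convexity gives $M(\xi+2\rho)+M(\xi-2\rho)-2M(\xi)\le B$, and the maximality of $\rho$ forces $|\xi|<4\rho$. So each of these points is within $4\rho$ of $0$ or of an endpoint of the interval, which proves the claim.

By Step 3 and~\eqref{eq:B}, the number of zeros with the value $(B,\rho)$ is at most $C\sum_{\xi\in\Xi}\mu(S(\xi,B))\le Ct^2L^2$. Summing over $(B,\rho)$ completes the proof.
\end{proof}

\subsection{The central part}

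The next lemma compares two consecutive levels. It says that $h_{J'}$ grows in the vertical direction hardly faster than $h_J$. It is essential that the first error term involves $|Q_J|$ rather than $t$.

\begin{lemma}\label{lem:vertical}
Let $J'\in\cP_\ell$ be contained in $J\in\cP_{\ell-1}$. Let $p\in J'^+$, $\rho=\rho_{J'}(p)$ and $H^{-1}\le\theta\le1/10$. Put
\[
\eta=\theta\rho,\qquad\tau=\theta^2\rho,\qquad u_0=\log|h_J|,\qquad u_1=\log|h_{J'}|.
\]
For $\xi\in[p-\rho,p+\rho]$, let $\Pi(y)$ be the rectangle $\{|\re z-\xi|\le\tau,\ |\im z|\le y+\tau\}$. Then
\[
u_1(\xi+\ii\eta)\le\max_{\Pi(0)}u_1+\Bigl(\max_{\Pi(\eta)}u_0-u_0(\xi)\Bigr)+C|Q_J|^2L+CK\theta^2 .
\]
\end{lemma}

\begin{proof}
Write $Q=Q_J$, $P=Q_{J'}$, $n=|Q|$, $\phi=\phi_{a_{J'}}$ and $\tilde u=\log|R_Qe^{-\phi}|$. Note that $\tau\ge H^{-4}\ge4\eps$. We first show that
\begin{equation}\label{eq:transport}
u_1(\xi+\ii\eta)\le Cn^2L+\max\Bigl\{\max_{\Pi(0)}u_1,\ \max_{\Pi(\eta)}\tilde u\Bigr\}.
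\end{equation}
This is clear if $P=Q$, so assume that $P\ne Q$.

For $j\in Q\setminus P$, put $\psi=\phi_j-\phi$. There is a path $\Gamma_j$ of length at most $2\eta$ which descends from $\xi+\ii\eta$ to the real axis, stays in $|\re z-\xi|\le\tau/2$, and on which $\re\psi$ varies by at most $1$. Indeed, if $\psi\equiv0$ or $\rho=H^{-2}$, the vertical segment will do. Otherwise $\psi'$ is real on $\R$, and Lemma~\ref{lem:growth}(a) gives $|\im\psi'/\re\psi'|\le\theta/2$ at the points of $\Delta(p,10\rho)$ with $|\im z|\le\eta$. We can then follow the level curve of $\re\psi$.

Surround each zero of $w_Q$ in the strip $|\im z|<\pi$ by a disc of radius $\eps/(2n^2)$. Whenever two discs meet, replace them by the smallest disc containing both. This ends with disjoint discs of total diameter at most $\eps$. Let $E$ be the union of their interiors. By Lemma~\ref{lem:w}, $|w_Q|\ge H^{-Cn^2}$ on $G\setminus E$. By the maximum principle there is a point $z_1\notin E$ with $u_1(z_1)\ge u_1(\xi+\ii\eta)$, which either equals $\xi+\ii\eta$ or lies on the boundary of the disc containing it. By going around the discs, we deform $\Gamma_j$ into a path $\tilde\Gamma_j$ of length at most $1$ which starts at $z_1$ and avoids $E$. It stays within $\eps$ of $\Gamma_j$, and it ends at a point $z_2$ within $\eps$ of the end of $\Gamma_j$. Thus $\tilde\Gamma_j\subset\Pi(\eta)$ and $\Delta(z_2,\eps)\subset\Pi(0)$.

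Integrate~\eqref{eq:jacobi}, with $I=Q-j$, along $\tilde\Gamma_j$. Since $|f_je^{-\phi}|$ varies by a bounded factor on this path,
\[
|R_{Q-j}e^{-\phi}|(z_1)\le H^{Cn^2}\Bigl(|R_{Q-j}e^{-\phi}|(z_2)+\max_{\Pi(\eta)}e^{\tilde u}\Bigr).
\]
As $P\subset Q-j$, Lemma~\ref{lem:lower}(a) bounds the first term in the bracket by $H^{Cn^2}\max_{\Pi(0)}e^{u_1}$. Now~\eqref{eq:cramer}, evaluated at $z_1$, gives~\eqref{eq:transport}.

It remains to pass from $\tilde u$ to $u_0$. The function $v=\tilde u-u_0=\re(\phi_{a_J}-\phi)$ is harmonic, and $v\le1$ on $\Delta(p,10\rho)$ by Lemma~\ref{lem:growth}(a). By Harnack's inequality, either $v\le-2C_1K$ throughout $\Delta(p,4\rho)$, or $|v|\le CK$ throughout this disc. In the first case, Lemma~\ref{lem:growth}(b) gives $\max_{\Pi(\eta)}\tilde u\le-C_1K\le\max_{\Pi(0)}u_1$, and the lemma follows from~\eqref{eq:transport}.

In the second case we use the following fact:
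\begin{equation}\label{eq:harm}
\begin{minipage}{0.85\textwidth}
a harmonic function on $\Delta(p,4\rho)$ which is bounded by $CK$ and invariant under conjugation varies by at most $CK\theta^2$ on $\Pi(\eta)$.
\end{minipage}
\end{equation}
Indeed, its first and second derivatives there are at most $CK/\rho$ and $CK/\rho^2$, and its vertical derivative vanishes on $\R$. Applied to $v$, this gives
\[
\max_{\Pi(\eta)}\tilde u\le\tilde u(\xi)+\Bigl(\max_{\Pi(\eta)}u_0-u_0(\xi)\Bigr)+CK\theta^2 .
\]
By Lemma~\ref{lem:lower}(a), $\tilde u(\xi)\le Cn^2L+\max_{\Pi(0)}u_1$, and we conclude again by~\eqref{eq:transport}.
\end{proof}

We now turn vertical growth into a count of zeros. For a cell $J$, let $\chi_J(\xi)$ be the proportion of $[\xi-H^{-2},\xi+H^{-2}]$ which lies in $J$. This function is supported in $J^+$, satisfies $|\chi_J'|\le1/\rho_J$ almost everywhere, and is additive under subdivision of $J$. To a zero $\zeta=\alpha+\ii\beta$ of $h_J$ with $\alpha\in J^+$ and $|\beta|\le\rho_J(\alpha)$, we assign the \emph{weight} $\chi_J(\alpha)$ and the \emph{height} $|\beta|/\rho_J(\alpha)\in[0,1]$. Summing over all such zeros and all $J\in\cP_\ell$, define
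\[
N_\ell(\sigma)=\sum_{\text{height}\,\le\,\sigma}\text{weight},\qquad
T_\ell(\theta)=\sum\text{weight}\cdot\min\Bigl\{1,\frac{\theta}{\text{height}}\Bigr\}.
\]

\begin{proposition}\label{prp:step}
For $1\le\ell\le m$ and $r^{1-\ell}\le\theta\le2L$,
\[
\Bigl(1-\frac1L\Bigr)N_\ell\Bigl(\frac\theta{2L}\Bigr)\le T_{\ell-1}(\theta)+Ct^2L^6r^{\ell+1}\theta .
\]
\end{proposition}

\begin{proof}
Let $J'\in\cP_\ell$ be contained in $J\in\cP_{\ell-1}$. Place nodes in $J'^+$, starting at its left end, by the rule $p_{i+1}=p_i+\rho_{J'}(p_i)/2$. There are at most $1+C\int_{J'^+}d\xi/\rho_{J'}\le CL$ of them. Multiply $\chi_{J'}$ by the piecewise linear partition of unity with these nodes, taken constant beyond the last node. This writes $\chi_{J'}$ as a sum of at most $CL$ functions $\chi$ with values in $[0,1]$. Each is supported in $[p-\rho,p+\rho]$ and is $(C/\rho)$-Lipschitz, where $p$ is its node and $\rho=\rho_{J'}(p)$. On its support, $\rho/2\le\rho_{J'}\le2\rho$.

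Fix such a triple $(\chi,p,\rho)$. By Lemma~\ref{lem:growth}(b), Lemma~\ref{lem:jensen} applies to both $h_J$ and $h_{J'}$ on $\Delta(p,10\rho)$. Let $Z_0$ and $Z_1$ be their respective multisets of zeros in $\Delta(p,5\rho)$. Both have size at most $CK$ and are invariant under conjugation, and~\eqref{eq:harm} applies to both harmonic remainders. In particular, summing over all $\chi$ and $J'$ gives $N_\ell(1)\le CKL|\cP_\ell|\le Ct^2L^5r^{\ell+1}$. This settles the case $\theta>1/10$.

Assume that $\theta\le1/10$. Since $\theta\ge n_{\ell-1}/t\ge H^{-1}$, Lemma~\ref{lem:vertical} applies, and we use its notation. For $\zeta=\alpha+\ii\beta$ and real $\xi$, put
\[
\kappa^-_\zeta(\xi)=\frac12\log\Bigl|1+\frac{\eta^2}{(\xi-\zeta)^2}\Bigr|,\qquad
\kappa^+_\zeta(\xi)=\frac12\log\Bigl(1+\frac{\eta^2}{|\xi-\zeta|^2}\Bigr).
\]
As $u_1(\xi+\ii\eta)=u_1(\xi-\ii\eta)$, we have, for $|\xi-p|\le\rho$,
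\[
u_1(\xi+\ii\eta)-u_1(\xi)\ge\sum_{\zeta\in Z_1}\kappa^-_\zeta(\xi)-CK\theta^2 .
\]
For $y\in\{0,\eta\}$ and $z\in\Pi(y)$,
\[
|(z-\zeta)(z-\bar\zeta)|\le|z-\alpha|^2+\beta^2\le\Bigl(\sqrt{|\xi-\zeta|^2+y^2}+2\tau\Bigr)^2 .
\]
We use this with $y=0$ to bound $\max_{\Pi(0)}u_1-u_1(\xi)$, and with $y=\eta$ to bound $\max_{\Pi(\eta)}u_0-u_0(\xi)$. Lemma~\ref{lem:vertical} then gives, for almost all $\xi\in[p-\rho,p+\rho]$,
\begin{equation}\label{eq:pointwise}
\sum_{Z_1}\kappa^-_\zeta(\xi)\le\sum_{Z_0}\kappa^+_\zeta(\xi)+\sum_{Z_0\sqcup Z_1}\log\Bigl(1+\frac{2\tau}{|\xi-\zeta|}\Bigr)+Cn_{\ell-1}^2L+CK\theta^2 .
\end{equation}
Here $n_{\ell-1}^2L\le K\theta^2$, by the assumption on $\theta$.

We integrate~\eqref{eq:pointwise} against $\chi(\xi)\,d\xi/(\pi\eta)$. Each logarithm in the third sum has integral at most $C\tau L=C\eta\theta L$ over $[p-\rho,p+\rho]$. The formula $\int_\R\log\frac{|\xi+\ii a|}{|\xi+\ii b|}\,d\xi=\pi(|a|-|b|)$, for real $a,b$, yields
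\[
\frac1{\pi\eta}\int_\R\kappa^-_\zeta=\max\Bigl\{0,1-\frac{|\beta|}\eta\Bigr\},\qquad
\frac1{\pi\eta}\int_\R\kappa^+_\zeta=\frac{\sqrt{\eta^2+\beta^2}-|\beta|}{\eta}\le\min\Bigl\{1,\frac\eta{2|\beta|}\Bigr\}.
\]
Moreover $|\kappa^\pm_\zeta(\xi)|\le C\eta^2/(\xi-\alpha)^2$ for $|\xi-\alpha|\ge2\eta$, and $|\kappa^\pm_\zeta|$ has integral at most $C\eta$ over $|\xi-\alpha|\le2\eta$. Since $|\chi(\xi)-\chi(\alpha)|\le\min\{1,C|\xi-\alpha|/\rho\}$, replacing $\chi(\xi)$ by $\chi(\alpha)$ changes $\int_\R\chi\kappa^\pm_\zeta$ by at most $C\eta\theta L$. Altogether,
\[
\sum_{Z_1}\chi(\alpha)\max\Bigl\{0,1-\frac{|\beta|}\eta\Bigr\}\le\sum_{Z_0}\chi(\alpha)\min\Bigl\{1,\frac\eta{2|\beta|}\Bigr\}+CKL\theta .
\]
A zero of $h_{J'}$ with $\chi(\alpha)\neq0$ and height at most $\theta/(2L)$ lies in $Z_1$ and satisfies $|\beta|/\eta\le1/L$. On the right, $\eta/2\le\theta\rho_J(\alpha)$ whenever $\chi(\alpha)\ne0$. In particular, the zeros in $Z_0$ with $|\beta|>\rho_J(\alpha)$ contribute at most $CK\theta$.

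Now sum over all $\chi$ and all $J'\in\cP_\ell$. For a fixed $J$, the functions $\chi$ add up exactly to $\chi_J$. Hence the left side of the proposition is at most $T_{\ell-1}(\theta)+CKL^2|\cP_\ell|\,\theta$, and Lemma~\ref{lem:cells}(ii) finishes the proof.
\end{proof}

We can now complete the proof of Theorem~\ref{th:uni}. For a large absolute constant $C_3$, put
\[
B_\ell=C_3t^2L^7r^{\ell+1},\qquad A_0=t^2,\qquad A_\ell=\Bigl(1+\frac2L\Bigr)A_{\ell-1}+\frac{B_\ell\,r^{1-\ell}}{2L}.
\]
We show by induction on $\ell$ that
\begin{equation}\label{eq:induction}
N_\ell(\sigma)\le A_\ell+B_\ell\,\sigma\qquad(0\le\sigma\le1).
\end{equation}
This holds for $\ell=0$, because then $h_J=\pm w_{[t]}$. Assume it for $\ell-1$. If $r^{1-\ell}\le\theta\le1$, then $\log(1/\theta)\le L$, and
\[
T_{\ell-1}(\theta)=\theta N_{\ell-1}(1)+\int_\theta^1N_{\ell-1}(\sigma)\frac{\theta\,d\sigma}{\sigma^2}\le A_{\ell-1}+2LB_{\ell-1}\theta .
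\]
The same bound holds for $\theta>1$, where $T_{\ell-1}(\theta)=N_{\ell-1}(1)$. For $r^{1-\ell}/(2L)\le\sigma\le1$, Proposition~\ref{prp:step} with $\theta=2L\sigma$ therefore gives
\[
N_\ell(\sigma)\le\Bigl(1+\frac2L\Bigr)A_{\ell-1}+\bigl(8L^2B_{\ell-1}+Ct^2L^7r^{\ell+1}\bigr)\sigma\le\Bigl(1+\frac2L\Bigr)A_{\ell-1}+B_\ell\,\sigma,
\]
since $r=16L^2$ and $C_3$ is large. For smaller $\sigma$, we use that $N_\ell$ is non-decreasing. This proves~\eqref{eq:induction}.

We have $B_\ell r^{1-\ell}/(2L)\le Ct^2L^{10}$ and $m\le L$, so $A_m\le Ct^2L^{11}$. For $J\in\cP_m$ the set $Q_J$ is empty, so $h_J$ has the same zeros as $F$. Moreover $\sum_{J\in\cP_m}\chi_J=1$ on $[-2L,2L]$. The number of zeros of $F$ in this interval is thus at most
\[
N_m(0)\le A_m\le Ct^2L^{11}.
\]
Together with Proposition~\ref{prp:ends}, this proves Theorem~\ref{th:uni}. \qed

\end{document}
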